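\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\dg}{\mathrm d}
\newcommand{\of}{\mathrm o}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Sharp effective dynamics of multisolitons for perturbed NLS}
\author{Claude}
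\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing cubic Schr\"odinger equation on the line with a slowly varying potential $W(hx)$ and $N$-soliton initial data, for any $N$. Under a mild condition on Newton's trajectories, the solution follows the flow of the Hamiltonian restricted to the manifold of $N$-solitons up to the Ehrenfest time, through repeated collisions and crossings of eigenvalues. The error in $H^1$ is $O(h^2e^{Cht})$ if the solitons start at different points of the classical phase space, as predicted by Potter. It is $O(h^{5/4}e^{Cht})$ if bound states are allowed, and the exponent $5/4$ is optimal. With no separation assumption, the solution stays near the manifold until time $ch^{-2}$. The proof removes the solitons by a Darboux transformation, which turns the problem into a small data problem with a force of size $h^2$.
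\end{abstract}

\maketitle

\section{Introduction}

This paper is about $N$-soliton solutions of the Gross--Pitaevskii equation
\begin{equation}\label{GP}
\begin{gathered}
i\partial_tu=-\tfrac12\partial_x^2u-|u|^2u+V(x)u,\\
V(x)=W(hx),\qquad 0<h\ll1,\qquad W^{(k)}\in L^\infty(\RR;\RR),\quad k\ge0 .
\end{gathered}
\end{equation}
The question is whether such solutions are described, on the semiclassical time scale and through their interactions, by a finite dimensional Hamiltonian system.

For one soliton the answer is known. Newton's law was derived by Bronski--Jerrard \cite{BJ} and Fr\"ohlich--Gustafson--Jonsson--Sigal \cite{FGJS}. Holmer--Zworski \cite{HZ} showed that restricting the Hamiltonian to the manifold of solitons gives an approximation with error $O(h^2e^{Cht})$, up to the Ehrenfest time $\delta\log(1/h)/h$. For much longer times in a small potential see \cite{BM}.

Holmer--Perelman--Zworski \cite{HPZ} obtained the same accuracy for two solitons of mKdV with separated scales, and left the case of \eqref{GP} open. Potter \cite{Po} formulated the corresponding conjecture for \eqref{GP} and all $N$, and supported it numerically. The closest rigorous result on collisions in \eqref{GP} that we know of is due to Abou Salem--Fr\"ohlich--Sigal \cite{AFS}. It allows general nonlinearities, but requires a large relative velocity and covers times $O(\log(1/h))$.

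Here we prove the conjectured estimate for colliding solitons, show that it fails for bound states, and find the sharp estimate which covers both cases.

To state the results, let $q_N(x,y)$, $y=(a,\theta,v,\mu)$, be the $N$-soliton with positions $a_j$, phases $\theta_j$ and distinct eigenvalues $\lambda_j=v_j+i\mu_j\in\CC_+$. Let $\cM_N$ be the manifold of all $N$-solitons, multiple eigenvalues included, and let $X$ be the Hamilton vector field of the energy restricted to $\cM_N$. These objects are described in \S\ref{s:sol} and \S\ref{s:dyn}. We fix a compact set $\Lambda\subset\CC_+$ and $\delta_0>0$. Constants depend only on $N,W,\Lambda,\delta_0$, and $h$ is small in terms of these.

\begin{theorem}\label{T1}
Let $u$ solve \eqref{GP} with $u(x,0)=q_N(x,\bar y)$, where $\bar\lambda_j=\bar v_j+i\bar\mu_j\in\Lambda$ and $|\bar\lambda_j-\bar\lambda_k|\ge\delta_0$ for $j\ne k$. Let
\[
\ddot x_j=-V'(x_j),\qquad x_j(0)=\bar a_j,\quad \dot x_j(0)=\bar v_j,
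\]
and suppose that
\begin{equation}\label{nondeg}
|\bar\mu_j-\bar\mu_k|+|\dot x_j-\dot x_k|+h|x_j-x_k|\ge\delta_0,\qquad j\ne k,\quad 0\le t\le t_* .
\end{equation}
There are $C,\delta_2>0$ such that, for $0\le t\le\min(t_*,\delta_2\log(1/h)/h)$, the solution of the effective equation $\dot q=X(q)$, $q(0)=u(0)$, exists and
\begin{equation}\label{main}
\begin{gathered}
\|u(t)-q(t)\|_{H^1}\le Ch^2e^{Cht}\,\iota(t)^{3/4},\\
\iota(t)=1+\sum_{j<k}\int_0^t\frac{ds}{1+|x_j(s)-x_k(s)|^2}.
\end{gathered}
\end{equation}
In particular $\|u(t)-q(t)\|_{H^1}\le Ch^{5/4}e^{Cht}$. If also $|\bar v_j-\bar v_k|+h|\bar a_j-\bar a_k|\ge\delta_0$ for $j\neq k$, then
\begin{equation}\label{potter}
\|u(t)-q(t)\|_{H^1}\le Ch^2e^{Cht}.
\end{equation}
\end{theorem}

The second result needs no separation and goes far beyond the Ehrenfest time.

\begin{theorem}\label{T2}
Let $u$ solve \eqref{GP}, where $u(0)\in\cM_N$ has eigenvalues in $\Lambda$, of any multiplicities. There are $c,C>0$ and a smooth curve $\tilde q(t)\in\cM_N$, with $\tilde q(0)=u(0)$ and eigenvalues in a fixed compact subset of $\CC_+$, such that for $0\le t\le ch^{-2}$
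\[
\|u(t)-\tilde q(t)\|_{L^2}\le C\ep_h(t),\qquad
\|\partial_t\tilde q-X(\tilde q)\|_{L^2}\le C\big(h^2\ep_h(t)+h\ep_h(t)^2\big),
\]
where $\ep_h(t)=h^2t^{3/4}(1+ht)^{1/4}\le Ch^{1/4}$.
\end{theorem}

The third shows that the power $3/4$ in both theorems is optimal.

\begin{theorem}\label{T3}
Suppose that $W(0)=W'(0)=0\ne W''(0)$. Let $u$ solve \eqref{GP} with $u(x,0)=q_2(x,\bar y)$, $\bar a=\bar\theta=\bar v=0$, $\bar\mu=(1,\sqrt2)$. There are $c,C>0$ such that
\[
\inf_{q\in\cM_2}\|u(t)-q\|_{L^2}\ge ch^2t^{3/4},\qquad C\le t\le c/h .
\]
\end{theorem}

\noindent{\bf Remarks.} {\bf 1.} The estimate \eqref{potter} is the one conjectured in \cite{Po}. Theorem \ref{T3} shows that the conjecture is false without an assumption excluding bound states: at time $c/h$ the error has size $h^{5/4}$, however the parameters are chosen.

\noindent{\bf 2.} Condition \eqref{nondeg} is weak. If $|\bar\mu_j-\bar\mu_k|+|E_j-E_k|$ is bounded below, where $E_j=\frac12\bar v_j^2+V(\bar a_j)$, it holds with $t_*=\infty$ after decreasing $\delta_0$. For any data as in Theorem \ref{T1} and any fixed $L$ it holds with $t_*=L/h$, again after decreasing $\delta_0$, by Gronwall's inequality.

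\noindent{\bf 3.} The eigenvalues may cross. This happens for two solitons of equal mass oscillating in a trap, whenever their velocities agree. The analogous situation for mKdV was excluded in \cite{HPZ}.

\noindent{\bf 4.} When two solitons have nearly the same position and nearly the same eigenvalue, we obtain only the approximate effective equation of Theorem \ref{T2}. We make no claim about the exact trajectory $q(t)$ in that case.

\noindent{\bf 5.} Both regimes occur in experiments with Bose--Einstein condensates: see \cite{St} for soliton trains and \cite{Lu} for bound states.

\subsection{Multisolitons for NLS}\label{s:sol}
For distinct $\lambda_j$ put
\begin{equation}\label{qN}
\begin{gathered}
q_N(x,y)=-i\sum_{j,k}(\mathsf A^{-1})_{jk}\gamma_k,\\
\mathsf A_{jk}=\frac{1+\gamma_j\overline{\gamma_k}}{\lambda_j-\overline{\lambda_k}},\qquad
\gamma_j=e^{i\lambda_j(x-a_j)+i\theta_j}.
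\end{gathered}
\end{equation}
Thus $q_1=\mu\sech(\mu(x-a))e^{iv(x-a)+i\theta}$. Up to a constant phase this is the formula used in \cite{FT,Po}. The parametrization is singular at $\lambda_j=\lambda_k$, but Koch--Tataru \cite{KT} showed that these functions form a dense open subset of a smooth symplectic manifold $\cM_N$. We construct $\cM_N$ in \S\ref{s:darboux} in the form we need.

\subsection{Dynamical structure and effective equations of motion}\label{s:dyn}
Equation \eqref{GP} is the Hamiltonian flow of
\[
H_V(u)=\frac14\int(|u_x|^2-|u|^4)+\frac12\int V|u|^2,\qquad \omega(f,g)=\im\int f\bar g .
\]
We write it as $u_t=\cN(u)-iVu$, with $\cN(u)=\frac i2u_{xx}+i|u|^2u$. It is globally well posed in the Schwartz space $\cS$, and it conserves $H_V$ and $\|u\|_{L^2}$. The effective vector field is defined by $d(H_V|_{\cM_N})=\omega|_{\cM_N}(\cdot,X)$. In the coordinates $y$ one has (\cite[Part I, Ch.~III]{FT}, \cite[\S3]{Po})
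\begin{equation}\label{omega}
\omega|_{\cM_N}=\sum_j\big(\mu_j\,dv_j\wedge da_j+v_j\,d\mu_j\wedge da_j+d\theta_j\wedge d\mu_j\big),
\end{equation}
and $H_V=\frac16\sum\im\lambda_j^3+V_N$, where $V_N=\frac12\int V|q_N|^2$. Hence $\dot q=X(q)$ reads
\begin{equation}\label{eom}
\begin{aligned}
\dot a_j&=v_j+\mu_j^{-1}\partial_{v_j}V_N, &
\dot\theta_j&=\tfrac12(v_j^2+\mu_j^2)+\mu_j^{-1}v_j\partial_{v_j}V_N-\partial_{\mu_j}V_N,\\
\dot\mu_j&=\partial_{\theta_j}V_N, &
\dot v_j&=-\mu_j^{-1}(\partial_{a_j}V_N+v_j\partial_{\theta_j}V_N).
\end{aligned}
\end{equation}

\subsection{Outline of the proof}
We do not linearize at the multisoliton. Instead we use a Darboux transformation to split $u$ into an $N$-soliton $\pi(u)$ and a small function $w$ without solitons. This is a known approach to stability for $V=0$: see Mizumachi--Pelinovsky \cite{MP}, Contreras--Pelinovsky \cite{CP} and, for multiple eigenvalues, \cite{KT}. Following the scattering data under a perturbation is a classical formal method \cite{KN}.

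Affine potentials preserve integrability \cite{CL}. Our main point is an exact form of this fact for general $V$, the identity \eqref{Xi}, in which only $V''$ appears. It gives
\[
\begin{gathered}
\partial_tw=\cN(w)-iVw+F_0+O(h\|w\|),\qquad \|F_0\|_{L^1}\lesssim h^2,\\
\partial_t\pi(u)=X(\pi(u))+O(h^2\|w\|+h\|w\|^2),
\end{gathered}
\]
uniformly over all configurations of the solitons (\S\ref{s:darboux}--\S\ref{s:force}). The Strichartz estimate with a force in $L^{4/3}_tL^1_x$ gives the factor $t^{3/4}$, and an almost conservation law for $\|w\|_{L^2}$ extends the bound to time $h^{-2}$ (\S\ref{s:long}).

To compare with the exact effective flow we build charts on $\cM_N$ which stay regular when the eigenvalues of distant solitons cross (\S\ref{s:charts}). Away from interactions a correction term in the spirit of \cite{HZ,HPZ} removes $F_0$ (\S\ref{s:corr}), and Theorem \ref{T1} follows (\S\ref{s:proof}). For a bound state $F_0$ has many frequencies. In Theorem \ref{T3} one of them lies at the edge of the continuous spectrum (\S\ref{s:sharp}).

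\section{Darboux transformation and Hamiltonian structure}\label{s:darboux}

\subsection{Jost matrices}
Put
\[
J=\frac1{2i}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q(u)=\begin{pmatrix}0&-\bar u\\u&0\end{pmatrix},\qquad U_u=zJ+Q(u).
\]
We write $Y^\dg$ and $Y^\of$ for the diagonal and off-diagonal parts of a matrix. The map $Y\mapsto[J,Y]$ kills $Y^\dg$ and multiplies $Y_{21}$ by $i$ and $Y_{12}$ by $-i$. In particular $[J,Q(u)]=Q(iu)$. If $Y^\of$ is bounded in $x$ and $|\im z|\ge\kappa>0$, then
\begin{equation}\label{conv}
\partial_xY^\of-z[J,Y^\of]=f\quad\Longrightarrow\quad |Y^\of|\lesssim e^{-\kappa|\cdot|}*|f| .
\end{equation}

Let $f^*(z)=\overline{f(\bar z)}$. A matrix function of $z$ is called \emph{quaternionic} if it has the form $\left(\begin{smallmatrix}A&-B^*\\B&A^*\end{smallmatrix}\right)$. For real $z$ its value is a quaternion, whose squared norm is the determinant.

For $u\in\cS$ and $z\in\CC_+$ the Jost matrix $T_u(x,z)$ is the solution of
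\begin{equation}\label{jost}
\partial_xT=z[J,T]+Q(u)T
\end{equation}
whose first column tends to $(1,0)^t$ at $-\infty$ and whose second column tends to $(0,1)^t$ at $+\infty$. The first column solves the Volterra system
\[
T_{21}(x)=\int_{-\infty}^xe^{iz(x-x')}(uT_{11})(x')\,dx',\qquad T_{11}(x)=1-\int_{-\infty}^x\bar uT_{21}\,dx',
\]
and the second solves a similar one. So $T_u$ is bounded in $x$, holomorphic in $z$ and smooth in $u$. The determinant $\alpha_u(z)=\det T_u$ is independent of $x$, and $T_u$ converges rapidly to $\diag(1,\alpha_u)$ at $-\infty$ and to $\diag(\alpha_u,1)$ at $+\infty$. We extend $T_u$ to the lower half plane as a quaternionic function; it still solves \eqref{jost}. By this symmetry it will be enough to prove estimates in $\CC_+$.

Fix an open disc $\Omega\Subset\CC_+$, a circle $\Gamma\subset\CC_+$ surrounding its closure, and $\kappa>0$ with $\im z>\kappa$ on $\Gamma$. We write $\cO(f;g)$ for a matrix with diagonal entries $O(f)$ and off-diagonal entries $O(g)$. For $\ep_0$ small the Volterra systems give
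\begin{equation}\label{Tw}
T_w=I+\cO(\ep^2;\nu),\qquad \ep=\|w\|_{L^2}<\ep_0,\quad \nu=e^{-\kappa|\cdot|}*|w|,\quad |\im z|\ge\kappa .
\end{equation}
Note that $\|\nu\|_{L^2}+\|\nu\|_{L^\infty}\lesssim\ep$. In particular $\alpha_w\ne0$ for $\im z\ge\kappa$.

\subsection{Adding and removing solitons}
We write $f\equiv0\pmod p$ if $f/p$ is holomorphic near the zeros of $p$.

\begin{lemma}\label{l:E}
Let $p$ be a monic polynomial of degree $N$ with zeros in $\CC_+$. Let $\varphi$ be $\CC^2$-valued, holomorphic and nowhere zero near these zeros. There is a unique quaternionic polynomial $E=z^NI+ez^{N-1}+\cdots$ with $E\varphi\equiv0\pmod p$. It depends smoothly on $(p,\varphi)$, and $\det E=pp^*$.

If $\varphi$ depends on $x$ and $\varphi_x=U_u\varphi$, then
\begin{equation}\label{darb}
E_x=U_{u'}E-EU_u,\qquad u'=u-ie_{21},\qquad |u'|^2-|u|^2=i\partial_xe_{11}.
\end{equation}
The function $u'$ is obtained from $u$ by $N$ such transformations of degree one, and $\|u'\|_{L^1}\le3^N(\|u\|_{L^1}+\pi/2)$.
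\end{lemma}

\begin{proof}
If $E$ is any quaternionic polynomial with $E\varphi\equiv0$, then $(\det E)\varphi\equiv0$. Since $\det E$ has real coefficients, $pp^*$ divides it. If $\deg E<N$, this forces $\det E=0$, and so $E=0$. The conditions on a monic $E$ form a real linear system of size $4N$, which is therefore invertible. This proves the first part.

With $u'$ as stated, $E_x+EU_u-U_{u'}E$ is quaternionic, has degree less than $N$, and kills $\varphi$ modulo $p$. Hence it vanishes. The last identity in \eqref{darb} is the $(1,1)$ entry of its coefficient of $z^{N-1}$.

Let $\lambda$ be a zero of $p$, $\mu=\im\lambda$, and let $P$ be the orthogonal projection on $\varphi(\lambda)$. The polynomial of degree one for $z-\lambda$ is $E_1=z-\lambda P-\overline\lambda(I-P)$. The vector $E_1\varphi/(z-\lambda)$ is nowhere zero near the zeros of $p$. Indeed, $E_1$ is invertible in $\CC_+\setminus\{\lambda\}$, and at $\lambda$ this vector equals $\varphi+E_1\partial_z\varphi$, a sum of orthogonal vectors. By uniqueness and induction $E$ is a product of $N$ factors of degree one.

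For a single factor put $\tan(\vartheta/2)=|\varphi_2(\lambda)/\varphi_1(\lambda)|$, $0\le\vartheta\le\pi$. Then $|u'-u|=\mu\sin\vartheta$, and $\varphi_x=U_u\varphi$ gives $|\vartheta_x+\mu\sin\vartheta|\le2|u|$ almost everywhere. So $\|u'-u\|_{L^1}\le\pi+2\|u\|_{L^1}$, and we iterate.
\end{proof}

Since $E(z)$ has norm $|p(z)|$ for real $z$, the coefficients of $E$ are bounded when the zeros of $p$ lie in $\Omega$. Also, $E$ does not change if $\varphi$ is multiplied by a nonvanishing scalar function.

Consider triples $(w,p,b)$, where $w\in\cS$, $\|w\|_{L^2}<\ep_0$, $p=\prod_{j=1}^N(z-\lambda_j)$ with $\lambda_j\in\Omega$, and $b$ is a polynomial of degree less than $N$ coprime to $p$. Let $D=z^NI+dz^{N-1}+\cdots$ be given by Lemma \ref{l:E} for
\[
\varphi=e^{-izx/2}\,T_wf,\qquad f=(1,-be^{izx})^t ,
\]
which solves $\varphi_x=U_w\varphi$. Put $u=w-id_{21}$. Let $\cU$ be the open set of $u\in\cS$ for which $\alpha_u$ has exactly $N$ zeros $\lambda_j$ in $\Omega$, none on $\partial\Omega$, and $\|u\|_{L^2}^2-2\sum\im\lambda_j<\ep_0^2$.

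\begin{proposition}\label{p:coord}
The map $(w,p,b)\mapsto u$ is a smooth bijection onto $\cU$ with a smooth inverse. We have $T_u=DT_w/p^*$ and $\alpha_u=\alpha_wp/p^*$ in $\CC_+$, and
\begin{equation}\label{trace}
\|u\|_{L^2}^2=\|w\|_{L^2}^2+2\sum\im\lambda_j,\qquad H_0(u)=H_0(w)+\tfrac16\sum\im\lambda_j^3 .
\end{equation}
If $u_t=\cN(u)$, then $w_t=\cN(w)$, $p$ is constant, and $b(t)\equiv b(0)e^{-iz^2t/2}\pmod p$.
\end{proposition}

\begin{proof}
The direction of $\varphi$ tends to $(0,1)^t$ at $-\infty$ and to $(1,0)^t$ at $+\infty$. So $D$ converges rapidly, with all derivatives, to $\diag(p^*,p)$ at $-\infty$ and to $\diag(p,p^*)$ at $+\infty$. Hence $u\in\cS$. By \eqref{darb}, $DT_w/p^*$ is the Jost matrix of $u$, and the first identity in \eqref{trace} holds. Thus $u\in\cU$. The coefficient of $z^{-3}$ in the expansion of $\log\alpha_u$ at infinity is a fixed multiple of $H_0(u)$ \cite[Part I, Ch.~I]{FT}. This gives the second identity, the constant being determined by one soliton.

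Conversely, let $u\in\cU$, and let $p$ be the polynomial of the zeros of $\alpha_u$ in $\Omega$. The columns of $T_u$ are nowhere zero and their determinant vanishes modulo $p$. So there is a unique $b$ with $T_uf\equiv0\pmod p$ at $x=0$, and it is coprime to $p$. By \eqref{jost} this relation holds for all $x$. Apply Lemma \ref{l:E} to the first column of $T_u$ times $e^{-izx/2}$, and call the new potential $w$. Then $E$ kills both columns modulo $p$, and it tends to $\diag(p,p^*)$ at $-\infty$ and to $\diag(p^*,p)$ at $+\infty$. It follows that $w\in\cS$, that $T_w=ET_u/p$, and that $\|w\|_{L^2}<\ep_0$. Now $D=\adj E$ satisfies $DT_wf=p^*T_uf\equiv0$. So the two constructions are inverse to each other, and both are smooth.

For the last statement we use two classical facts \cite{FT,MS}. If $u_t=\cN(u)$, then $T_ue^{(xz-tz^2/2)J}$ solves both equations of the Lax pair
\[
\varphi_x=U_u\varphi,\qquad \varphi_t=\big(-\tfrac z2U_u+Q(\tfrac i2u_x)+|u|^2J\big)\varphi .
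\]
Moreover, a Darboux transformation of degree one built from a solution of both equations produces a new solution of NLS, and maps solutions of the old Lax pair to solutions of the new one. The first fact gives the evolution of $p$ and $b$. The second, applied $N$ times, gives that of $w$.
\end{proof}

We define $\cM_N$ as the set of all $u$ with $w=0$, for all choices of $\Omega$. It is a manifold with coordinates $(p,b)$. For $u\in\cU$ let $\pi(u)\in\cM_N$ correspond to $(0,p,b)$, and let $G$ be its Darboux matrix. If $u_t=\cN(u)$, then $\pi(u)$ solves the same equation.

If the $\lambda_j$ are distinct and $b(\lambda_j)=e^{-i\lambda_ja_j+i\theta_j}$, then $G$ is determined by $G(\lambda_j)f_j=0$, where $f_j=(1,-\gamma_j)^t$. The solution is
\[
G/p^*=I-\sum_{j,k}\frac{(\mathsf A^{-1})_{kj}}{z-\overline{\lambda_k}}\,f_j\overline{f_k}^{\,t},
\]
which gives \eqref{qN}.

\subsection{Two factorizations}
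Let $\mathcal C$ be the union of $\Gamma$ and its complex conjugate, both oriented counterclockwise. A function is \emph{inner} if it is holomorphic on and inside $\mathcal C$. It is \emph{outer} if it is holomorphic on and outside $\mathcal C$ and vanishes at infinity. By Cauchy's formula, a function $Y$ holomorphic near $\mathcal C$ is uniquely the sum of an inner function and an outer function $Y_\out$. Put
\[
\la Y\ra=\frac1{2\pi i}\int_{\mathcal C}Y\,dz=\lim_{z\to\infty}zY_\out(z).
\]
Our estimates hold uniformly for $z$ in a neighbourhood of $\mathcal C$, and the supremum in $z$ is taken before any norm in $x$. After shrinking the neighbourhood they are preserved by $\partial_z$ and by $Y\mapsto Y_\out$.

For $u\in\cU$ put $T=T_w$ and $M=DT$. Then $M=p^*T_u$ in $\CC_+$, and $M$ solves \eqref{jost}. Both $M$ and $G$ kill $f$ modulo $p$. Hence $M\adj G\equiv0\pmod p$, and $S=MG^{-1}$ is inner, with determinant $\det T\neq0$. We have obtained two factorizations of the kind used in loop group theory \cite{TU}:
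\[
M=DT=SG .
\]
Let $\cT$ be an operator which obeys the Leibniz rule, preserves inner functions, and maps monic polynomials of degree $N$ to polynomials of lower degree. An example is the derivative $\delta$ along a curve in $\cU$. With $\Xi=M^{-1}\cT M$,
\[
T\Xi T^{-1}=D^{-1}\cT D+(\cT T)T^{-1},\qquad G\Xi G^{-1}=(\cT G)G^{-1}+S^{-1}\cT S .
\]
In each sum the first term is outer and the second is inner. Therefore
\begin{equation}\label{split}
D^{-1}\cT D=(T\Xi T^{-1})_\out,\qquad (\cT G)G^{-1}=(G\Xi G^{-1})_\out .
\end{equation}
In particular $\la T\Xi T^{-1}\ra$ and $\la G\Xi G^{-1}\ra$ are the coefficients of $z^{N-1}$ in $\cT D$ and $\cT G$.

\begin{lemma}\label{l:symp}
At $q\in\cM_N\cap\cU$, the kernel of $d\pi(q)$ is $\omega$-orthogonal to $T_q\cM_N$. Hence $\cM_N$ is symplectic and
\[
X(q)=\cN(q)+d\pi(q)[-iVq].
\]
\end{lemma}

\begin{proof}
At $w=0$ let $\delta_1$ be a variation of $(p,b)$, and let $\delta_2$ be a variation of $w$. Put $Y_k=(\delta_kM)M^{-1}$, so that $\partial_xY_k=[U_q,Y_k]+Q(\delta_ku)$. Then $Y_1=(\delta_1G)G^{-1}$ is outer, with $\la Y_1\ra^\of=Q(i\delta_1u)$, and $Y_2=\delta_2S$ is inner. Since $\alpha_w=1+O(\ep^2)$, we have $Y_2\to0$ as $x\to\pm\infty$. Integrate
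\[
\partial_x\tr(Y_1Y_2)=\tr\big(Q(\delta_1u)Y_2\big)+\tr\big(Y_1Q(\delta_2u)\big)
\]
over $x\in\RR$ and $z\in\mathcal C$. The result is $0=\int\tr\big(Q(i\delta_1u)Q(\delta_2u)\big)dx=2\omega(\delta_1u,\delta_2u)$. So $d\pi(q)$ is the symplectic projection on $T_q\cM_N$, and $\cN(q)$ is tangent.
\end{proof}

\section{Set-up of the proof}\label{s:setup}

In this section and the next, $u\in\cU$, $q=\pi(u)$, and $\ep,\nu$ are as in \eqref{Tw}. Put $\beta=e^{-\kappa|\cdot|}*|q|$. By Lemma \ref{l:E} and \eqref{trace},
\[
\|\beta\|_{L^1}+\|\beta\|_{L^\infty}\lesssim1 .
\]
The matrices $D,G,T,M$ and their inverses are bounded near $\mathcal C$. None of the constants below depends on the positions of the solitons or on the distances between the eigenvalues.

\begin{lemma}\label{l:size}
We have $G=\cO(1;\beta)$, and both $D-G$ and $M-G$ are $\cO(\ep;\nu+\ep\beta)$. Moreover $\|u-q-w\|_{H^1}\lesssim\ep$.
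\end{lemma}

\begin{proof}
The first statement follows from \eqref{jost} and \eqref{conv}. Replace $w$ by $sw$, $0\le s\le1$, keeping $(p,b)$ fixed. The bound \eqref{Tw} holds when $Q(w)$ is multiplied by a complex number of modulus at most $2$, so Cauchy's estimate gives $\partial_sT=\cO(\ep^2;\nu)$. Since $G$ is fixed, $(\partial_sM)M^{-1}=(\partial_sS)S^{-1}$ is inner. Hence
\[
\partial_sD=-\big(D(\partial_sT)T^{-1}D^{-1}\big)_\out D=\cO\big(\ep;\nu+\ep\sup\nolimits_z|D^\of|\big).
\]
Gronwall's inequality gives $D^\of=O(\beta+\nu)$, and then the bounds on $D-G$ and $M-G$.

The function $u-q-w$ is, up to a factor $-i$, a coefficient of $(D-G)_{21}$. So it is $O(\ep)$ in $L^2$. By \eqref{darb},
\[
\partial_x(D-G)^\of=z[J,(D-G)^\of]+Q(u-q)D^\dg+Q(q)(D-G)^\dg-D^\dg Q(w),
\]
which is also $O(\ep)$ in $L^2$.
\end{proof}

\begin{lemma}\label{l:lip}
Along any smooth curve in $\cU$,
\[
|\delta p|+\|\delta w\|_{L^2}+\|\delta q\|_{L^2}\lesssim\|\delta u\|_{L^2}.
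\]
\end{lemma}

\begin{proof}
The matrix $\Xi=M^{-1}\delta M$ is bounded in $x$ and solves $\Xi_x=z[J,\Xi]+M^{-1}Q(\delta u)M$. By \eqref{conv}, $\|\Xi^\of\|_{L^2}\lesssim\|\delta u\|_{L^2}$. Also $|\partial_x\Xi^\dg|\lesssim|\delta u|(\beta+\nu)$, which has integral $O(\|\delta u\|_{L^2})$. In $\CC_+$,
\[
\Xi_{11}(-\infty)=\Xi_{22}(+\infty)=\frac{\delta p^*}{p^*},\qquad \Xi_{11}\Big|_{-\infty}^{+\infty}=\frac{\delta\alpha_u}{\alpha_u}.
\]
The difference $\delta\alpha_u/\alpha_u-\delta p/p$ is holomorphic inside $\Gamma$, so $\delta p/p$ is a Cauchy integral of $\delta\alpha_u/\alpha_u$. Therefore $\delta p$, and then $\Xi^\dg$, are $O(\|\delta u\|_{L^2})$. Finally, \eqref{split} gives $\delta u-\delta w=-i\la T\Xi T^{-1}\ra_{21}$ and $\delta q=-i\la G\Xi G^{-1}\ra_{21}$.
\end{proof}

A smooth curve in $\cS$ can leave $\cU$ only if $\ep$ approaches $\ep_0$ or an eigenvalue approaches $\partial\Omega$. So if $\ep\le\ep_0/2$ and the eigenvalues lie in a fixed compact subset of $\Omega$, every segment starting at $u$ which is short enough in $L^2$ stays in $\cU$. Since $w=0$ on $\cM_N\cap\cU$, for such $u$ we get
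\begin{equation}\label{dist}
\ep\lesssim\inf_{q'\in\cM_N}\|u-q'\|_{L^2}.
\end{equation}

\section{Estimates on the forcing terms}\label{s:force}

Let $\delta$ now be the derivative in the direction $\delta u=-iVu$. By Proposition \ref{p:coord}, a solution of \eqref{GP} satisfies
\[
\partial_tw=\cN(w)+\delta w,\qquad \partial_tq=\cN(q)+\delta q,\qquad \partial_tp=\delta p .
\]
Put $F=\delta w+iVw$, and define
\[
\cT Y=\delta Y+V[J,Y]-V'\partial_zY,\qquad \Xi=M^{-1}\cT M,\qquad K=M^{-1}\partial_zM .
\]
Then $\cT Q(u)=0$ and $\cT Q(w)=Q(F)$. When $\cT$ is applied to \eqref{jost}, the term $V'[J,M]$ coming from the commutator with $\partial_x$ cancels the one coming from $\cT z=-V'$. What remains is the basic identity
\begin{equation}\label{Xi}
\partial_x\Xi=z[J,\Xi]-V''K .
\end{equation}
The $(2,1)$ entries of the coefficients of $z^{N-1}$ in $D$ and $G$ are $i(u-w)$ and $iq$. So \eqref{split} gives
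\begin{equation}\label{Fq}
F=i\la T\Xi T^{-1}\ra_{21},\qquad \delta q+iVq=-i\la G\Xi G^{-1}\ra_{21}.
\end{equation}
A subscript $0$ denotes the same objects with $q$ in place of $u$. Thus $K_0=G^{-1}\partial_zG$, and
\begin{equation}\label{F0}
F_0=F_0(q)=i\la\Xi_0\ra_{21},\qquad (\partial_x-iz)(\Xi_0)_{21}=-V''(K_0)_{21}.
\end{equation}

\begin{proposition}\label{p:eq}
As long as a solution of \eqref{GP} lies in $\cU$,
\begin{equation}\label{weq}
\partial_tw=\cN(w)-iVw+F_0(q)+F_1,\qquad \partial_tq=X(q)+R,
\end{equation}
where
\[
\|F_0\|_{W^{1,1}}\lesssim h^2,\qquad \|F_1\|_{H^1}\lesssim h\ep,\qquad \|R\|_{L^2}\lesssim h^2\ep+h\ep^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on $\Xi$.} By Lemma \ref{l:size}, $K_0=\cO(1;\beta)$ and $K-K_0=\cO(\ep;\nu+\ep\beta)$. So \eqref{Xi} and \eqref{conv} give the bound on $F_0$, and
\begin{equation}\label{Xio}
\|\Xi^\of\|_{L^2\cap L^\infty}\lesssim h^2,\qquad \|\Xi^\of-\Xi_0^\of\|_{L^2}\lesssim h^2\ep .
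\end{equation}
Differentiating \eqref{jost} in $z$ gives $\partial_xK^\dg=(M^{-1}[J,M])^\dg=O((\beta+\nu)^2)$. By \eqref{Xi},
\[
\partial_x(\Xi+V'K)^\dg=V'\partial_xK^\dg .
\]
At $\pm\infty$ the matrix $\Xi+V'K$ has the same limits as $M^{-1}\delta M$. Hence
\begin{equation}\label{dalpha}
\frac{\delta\alpha_u}{\alpha_u}=\int V'\,\partial_xK_{11}\,dx=O(h).
\end{equation}
As in Lemma \ref{l:lip} we conclude that $\delta p=O(h)$, and then that $\Xi^\dg=O(h)$.

\emph{Step 2: the bound on $F_1=F-F_0$.} Put $Z=T\Xi T^{-1}$. By \eqref{Tw}, $Z=\cO(h;h^2+h\nu)$ and
\[
|Z^\of-\Xi_0^\of|\lesssim h\nu+\ep|\Xi^\of|+|\Xi^\of-\Xi_0^\of| .
\]
This is $O(h\ep)$ in $L^2$. The same holds for the derivative, since
\[
\partial_x(Z-\Xi_0)=z[J,Z-\Xi_0]+[Q(w),Z]-V''(TKT^{-1}-K_0).
\]
Now use \eqref{Fq}. In particular $\|F\|_{L^2}\lesssim h^2+h\ep$.

\emph{Step 3: the bound on $R$.} By Lemma \ref{l:symp} and \eqref{Fq},
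\[
R=-i\la G(\Xi-\Xi_0)G^{-1}\ra_{21}.
\]
The off-diagonal part of $\Xi-\Xi_0$ contributes $O(h^2\ep)$, by \eqref{Xio}. A diagonal \emph{outer} matrix $Y$ contributes nothing, since $\la GYG^{-1}\ra=\lim zY$ is diagonal. As $G=\cO(1;\beta)$, it is enough to prove that, uniformly in $x$,
\begin{equation}\label{outer}
\Xi^\dg=\text{outer}+O(h^2\ep+h\ep^2).
\end{equation}
Indeed, at $w=0$ this also shows that $\Xi_0^\dg$ is outer.

Write $\Xi=T^{-1}YT+\Theta$, where $Y=D^{-1}\cT D=Z_\out$ and $\Theta=T^{-1}\cT T$. Since $Y=\cO(h;h^2+h\nu)$,
\[
(T^{-1}YT)^\dg=Y^\dg+O(\nu|Y^\of|+\nu^2|Y^\dg|)=Y^\dg+O(h^2\ep+h\ep^2).
\]
Put $K_w=T^{-1}\partial_zT=\cO(\ep^2;\nu)$. The computation leading to \eqref{Xi}, applied to $T$, gives $\Theta_x=z[J,\Theta]+T^{-1}Q(F)T-V''K_w$. Hence
\[
\partial_x(\Theta+V'K_w)^\dg=\big(T^{-1}Q(F)T+V'T^{-1}[J,T]\big)^\dg=O(|F|\nu+h\nu^2).
\]
By the normalization of $T$, each diagonal entry of $\Theta+V'K_w$ vanishes at one end of the line. So $\Theta^\dg=O(\ep\|F\|_{L^2}+h\ep^2)=O(h^2\ep+h\ep^2)$. This proves \eqref{outer}.
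\end{proof}

The term $F_1$ alone would allow growth like $e^{Cht}$. The next lemma shows that it does not affect the mass of $w$ at that order.

\begin{lemma}\label{l:mass}
For a solution of \eqref{GP} in $\cU$,
\begin{equation}\label{mass}
|\partial_t\ep^2|\lesssim h^2(\|w\|_{L^\infty}+\ep^2).
\end{equation}
If $\Gamma'\subset\Omega$ is the boundary of a rectangle, at distance at least $\eta$ from the eigenvalues, then
\begin{equation}\label{partial}
\Big|\partial_t\sum_{\lambda_j\text{ inside }\Gamma'}\im\lambda_j\Big|\le C_\eta h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma'$ be such a contour, or $\Gamma'=\Gamma$, and put $n(x)=\frac1{2\pi i}\int_{\Gamma'}K_{11}\,dz$. The identity in \eqref{dalpha} holds on $\Gamma'$. By the argument principle,
\[
\delta\sum_{\lambda_j\text{ inside }\Gamma'}\lambda_j=-\frac1{2\pi i}\int_{\Gamma'}\frac{\delta\alpha_u}{\alpha_u}\,dz=-\int V'n'\,dx .
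\]
At $\pm\infty$ the function $n$ converges rapidly to integers. So the imaginary part of this expression equals $\int V''\im n\,dx$.

Put $Y=D^{-1}\partial_zD$ and $n_1=\frac1{2\pi i}\int_{\Gamma'}Y_{11}\,dz$. We have $K=T^{-1}YT+K_w$, and $K_w$ is inner. Therefore
\[
n=n_1+O(\nu(\beta+\nu)),\qquad \int\nu(\beta+\nu)\,dx\lesssim\min(1,\|w\|_{L^\infty}+\ep^2).
\]
If $\Gamma'=\Gamma$, then $n_1$ is real. To see this, let $n_2$ be the same integral over the conjugate circle. Then $n_1+n_2=\la Y_{11}\ra=N$. On the other hand $Y_{22}=Y_{11}^*$ and $\tr Y=\partial_z\log(pp^*)$ give $\overline{n_1}+n_2=N$. Together with \eqref{trace} and conservation of $\|u\|_{L^2}$, this proves \eqref{mass}.

For a rectangle, write $A=D_{11}$ and $B=D_{21}=O(\beta+\nu)$. Then
\[
Y_{11}=\frac{A^*\partial_zA+B^*\partial_zB}{AA^*+BB^*},
\]
and the denominator $pp^*$ is bounded below on $\Gamma'$. Where $\beta+\nu$ is small, $Y_{11}=\partial_zA/A+O((\beta+\nu)^2)$, so $n_1$ is an integer up to this error. Elsewhere $n_1$ is bounded. In both cases $|\im n_1|\le C_\eta(\beta+\nu)^2$, which gives \eqref{partial}.
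\end{proof}

\section{Long time estimate}\label{s:long}

We need the following theorem of Fujiwara \cite{Fu}; see \cite[\S2]{JKV} for this formulation. Suppose that a real potential $\widetilde V(t,x)$ is bounded for $|x|\le1$, and that $\partial_x^k\widetilde V$ is bounded for each $k\ge2$. Then the propagator of $-\frac12\partial_x^2+\widetilde V$ maps $L^1$ to $L^\infty$ with norm at most $C|t-s|^{-1/2}$ for $|t-s|\le\tau_0$, where $C$ and $\tau_0$ depend only on these bounds.

Rescaling $x$ by $h^{1/2}$ and $t$ by $h$ turns $V$ into $h^{-1}W(h^{1/2}x)$, whose derivatives of order at least two are bounded uniformly in $h$. Passing to the frame of a classical trajectory removes its value and slope at the origin. So the dispersive estimate holds for $V$ when $|t-s|\le\tau_0/h$. By \cite{KeT}, on an interval $I=[t_0,t_1]$ of length at most $\tau_0/h$, solutions of $(\partial_t-\frac i2\partial_x^2+iV)\psi=f$ satisfy
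\begin{equation}\label{strich}
\|\psi\|_{S(I)}:=\|\psi\|_{L^\infty_IL^2}+\|\psi\|_{L^4_IL^\infty}\lesssim\|\psi(t_0)\|_{L^2}+\|f\|_{L^1_IL^2+L^{4/3}_IL^1}.
\end{equation}
Since $V'=O(h)$, differentiating the equation also gives
\begin{equation}\label{strich1}
\|\psi\|_{L^\infty_IH^1}\lesssim\|\psi(t_0)\|_{H^1}+\|f\|_{L^1_IH^1+L^{4/3}_IW^{1,1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu_*=\min_\Lambda\im z$. Suppose that $u(t)\in\cU$ for some $\Omega$, with $\ep\le1$. Then $H_0(w)\ge-C$ by the Gagliardo--Nirenberg inequality. So \eqref{trace} and the conservation laws give $\sum\mu_j(1+v_j^2)\le C$, with $C$ independent of $\Omega$. Hence there is a compact set $\Lambda_1\subset\CC_+$, independent of $\Omega$, which contains the eigenvalues as long as all $\mu_j\ge\mu_*/4$. We choose a closed rectangle containing $\Lambda_1$ in its interior and a disc $\Omega$ containing this rectangle.

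Let $c_0>0$ be small. We work on the largest interval in $[0,ch^{-2}]$ on which $u\in\cU$, $\ep\le c_0h^{1/4}$ and $\mu_j\ge\mu_*/4$, and we improve the last two bounds.

\emph{The radiation.} By \eqref{weq} and \eqref{strich},
\[
\|w\|_{S(I)}\lesssim\ep(t_0)+h^2|I|^{3/4}+h|I|\,\|w\|_{S(I)}+|I|^{1/2}\|w\|_{S(I)}^3 .
\]
If $|I|\le\tau/h$, with $\tau$ and $c_0$ small, a continuity argument gives
\begin{equation}\label{wS}
\|w\|_{S(I)}\lesssim\ep(t_0)+h^2|I|^{3/4}.
\end{equation}
Thus $\ep(t)\lesssim h^2t^{3/4}$ for $t\le\tau/h$. On any later interval of length at most $\tau/h$, \eqref{mass} and H\"older's inequality give
\[
\ep(t_1)^2-\ep(t_0)^2\lesssim h^{5/4}\|w\|_{S(I)}+h\|w\|_{S(I)}^2\lesssim h^{5/4}\big(\ep(t_0)+h^{5/4}\big).
\]
So $\ep(t_1)\le\ep(t_0)+Ch^{5/4}$. Summing, $\ep(t)\lesssim\ep_h(t)$, and this is at most $c_0h^{1/4}/2$ if $c$ is small.

\emph{The eigenvalues.} Order them so that $\mu_1\le\dots\le\mu_N$, and put
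\[
c_k=\mu_*\Big(\frac12+\frac k{4N}\Big),\qquad \Phi_k=\sum_{j\le k}(\mu_j-c_j),\qquad \Phi=\min_{1\le k\le N}\Phi_k .
\]
Then $\Phi(0)>0$, and $\Phi_N>0$ at all times by \eqref{trace}. Suppose that $\Phi=\Phi_k\le0$ at some time. Then $k<N$, and comparison with $\Phi_{k-1}$ and $\Phi_{k+1}$, where $\Phi_0=0$, gives $\mu_k\le c_k$ and $\mu_{k+1}\ge c_{k+1}$. A horizontal strip of fixed width is therefore free of eigenvalues. Near this time $\Phi_k$ is smooth, and $|\dot\Phi_k|\lesssim h^2$ by \eqref{partial}. It follows that $\Phi\ge-Ch^2t$. So $\mu_1\ge c_1-Ch^2t>\mu_*/3$ if $c$ is small.

The interval is thus all of $[0,ch^{-2}]$. With $\tilde q=\pi(u)$, the theorem follows from Lemma \ref{l:size} and Proposition \ref{p:eq}.
\end{proof}

\section{Multisoliton profile and charts}\label{s:charts}

In this section the eigenvalues lie in a fixed compact subset of $\Omega$, and constants may depend on a number $\delta_1>0$. We write $O(h^\infty)$ for a quantity which is $O(h^k)$ for every $k$.

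\subsection{Separated eigenvalues}
Assume that $|\lambda_j-\lambda_k|\ge\delta_1$ for $j\ne k$. By Lemma \ref{l:E}, $G$ is a smooth function of $\lambda$ and of the points $[1:\gamma_j]\in\mathbb{CP}^1$, and these variables range over a compact set. Use $\gamma_j$ as a coordinate for $x\ge a_j$, and $1/\gamma_j$ for $x<a_j$. This coordinate is $O(e^{-c|x-a_j|})$, with all its derivatives in $(x,y)$. Consequently all derivatives of $G$ are bounded, and those which involve $a_j$ or $\theta_j$ are $O(e^{-c|x-a_j|})$.

Let $I\subset\{1,\dots,N\}$. Replacing $\gamma_k$ by $0$ or $\infty$ for $k\notin I$ gives, with all derivatives,
\begin{equation}\label{decouple}
\begin{gathered}
G=G_I\diag(g,g^*)+O\Big(\sum_{k\notin I}e^{-c|x-a_k|}\Big),\\
g=\prod_{k\notin I,\ a_k\le x}(z-\lambda_k)\prod_{k\notin I,\ a_k>x}(z-\overline{\lambda_k}).
\end{gathered}
\end{equation}
Here $G_I$ is the Darboux matrix of the $|I|$-soliton in which $\gamma_j$ is replaced by $\gamma_jg^*(\lambda_j)/g(\lambda_j)$. This follows from uniqueness in Lemma \ref{l:E}. The replacement shifts $(a_j,\theta_j)$ by a smooth function of $\lambda$. Taking $I=\emptyset$ shows that $G^\of$, $q_N$ and their derivatives are $O(\sum_ke^{-c|x-a_k|})$.

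\begin{lemma}\label{l:ode}
For separated eigenvalues, the equations \eqref{eom} have the form
\begin{equation}\label{ode}
\begin{gathered}
\dot a_j=v_j+O(h),\qquad \dot\theta_j=\tfrac12(v_j^2+\mu_j^2)-V(a_j)+O(h),\\
\dot\lambda_j=-V'(a_j)+O(h^2).
\end{gathered}
\end{equation}
The derivatives in $y$ of the error terms satisfy the same bounds.
\end{lemma}

\begin{proof}
By \eqref{darb} and \eqref{decouple} with $I=\emptyset$,
\[
\int_{-\infty}^x|q_N|^2=\sum_j\mu_j\big(1+\tanh(x-a_j)\big)+m(x,y),
\]
where $m$ and its derivatives are $O(\sum_ke^{-c|x-a_k|})$. Derivatives involving $a_j$ or $\theta_j$ are $O(e^{-c|x-a_j|})$. Hence, with all derivatives,
\[
V_N=\sum_j\mu_jV(a_j)+O(h^2)-\frac12\int V'm\,dx ,
\]
and the last term is $O(h)$.

For the potential $V=x$ this formula holds without the $O(h^2)$ term. In that case the flow of $\frac12\int V|u|^2$ is $u\mapsto e^{-itx}u$. It preserves $\cM_N$, with $\dot\mu_j=0$ and $\dot v_j=-1$. By \eqref{eom}, $\int m\,dx$ is therefore independent of $a$ and $\theta$. So for $\partial=\partial_{a_j}$ or $\partial_{\theta_j}$,
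\[
\partial\int V'm\,dx=\int\big(V'(x)-V'(a_j)\big)\partial m\,dx=O(h^2),
\]
again with all derivatives. Insert these bounds in \eqref{eom}.
\end{proof}

\subsection{Crossing eigenvalues}
Let $\cP=(I_1,\dots,I_r)$ be an ordered partition of $\{1,\dots,N\}$. We call $y$ \emph{admissible} for $\cP$ if $|\lambda_j-\lambda_k|\ge\delta_1$ for $j\neq k$ in the same block, and $a_k-a_j\ge\delta_1/h$ whenever the block of $j$ precedes that of $k$. Eigenvalues in different blocks may coincide. Put
\[
s_\cP(y)=\sum_lq_{|I_l|}(\cdot,y_{I_l}),\qquad \Psi_\cP(y)=\pi(s_\cP(y)).
\]
For the trivial partition $\Psi_\cP(y)=q_N(\cdot,y)$.

Let $G_l$ and $p_l$ belong to the $l$-th summand. Cut the line at the midpoints of the gaps between the blocks. On the $l$-th interval define
\[
G^\sharp=G_l\diag(g_l,g_l^*),\qquad g_l=\prod_{k<l}p_k\prod_{k>l}p_k^* .
\]

\begin{proposition}\label{p:charts}
For admissible $y$ we have $s_\cP(y)\in\cU$, and the following hold.
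\begin{enumerate}
\item The Darboux matrix of $\Psi_\cP(y)$ is $G^\sharp+O(h^\infty)$, uniformly in $x$.
\item $\Psi_\cP-s_\cP$ and all its derivatives in $(x,y)$ are $O(h^\infty)$ in $L^2$.
\item $\Psi_\cP$ is a local diffeomorphism into $\cM_N$, and $\|d\Psi_\cP\,\xi\|_{L^2}\sim\|d\Psi_\cP\,\xi\|_{H^1}\sim|\xi|$. In these coordinates $X$ has the form described in Lemma \ref{l:ode}.
\item If $\cP'$ refines $\cP$ and $y$ is admissible for both, then
\[
\Psi_\cP(y)=\Psi_{\cP'}\big(y+\sigma(\lambda)+O(h^\infty)\big),\qquad
\Psi_{\cP'}(y)=\Psi_\cP\big(y-\sigma(\lambda)+O(h^\infty)\big).
\]
Here $\sigma$ shifts only $a$ and $\theta$, and is bounded with its derivatives.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $s=s_\cP(y)$ and $p_\sharp=\prod p_l$. By \eqref{decouple}, $G^\sharp$ has jumps of size $O(h^\infty)$. Between them it solves \eqref{jost} for the potential $s$, with an error $O(h^\infty)$ in $L^1$. Its limits are $\diag(p_\sharp^*,p_\sharp)$ at $-\infty$ and $\diag(p_\sharp,p_\sharp^*)$ at $+\infty$. Since $\|s\|_{L^1}\lesssim1$, the Volterra systems give
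\[
p_\sharp^*T_s=G^\sharp+O(h^\infty),\qquad \alpha_s=p_\sharp/p_\sharp^*+O(h^\infty),
\]
near and inside $\Gamma$. By the argument principle $\alpha_s$ has $N$ zeros in $\Omega$, and their polynomial is $p=p_\sharp+O(h^\infty)$. Thus $\|s\|_{L^2}^2-2\sum\im\lambda_j=O(h^\infty)$, where the sum is over the zeros of $p$. So $s\in\cU$ and $\ep=O(h^\infty)$. Lemma \ref{l:size} gives (1), and $\|\Psi_\cP-s\|_{L^2}=O(h^\infty)$.

To prove (2), consider the algebra of matrix functions which are bounded and have off-diagonal part in $L^2$. All derivatives of $s$ in $y$ are bounded in $L^1\cap L^2$. By the Volterra systems, all derivatives of $T_s$ in $y$ are bounded in this algebra. The derivatives of $p$ are bounded, since its power sums are contour integrals of $z^k\partial_z\alpha_s/\alpha_s$. So $\Xi=M^{-1}\partial_yM$ and its derivatives are bounded in the algebra. By \eqref{split},
\[
\partial_yG=(G\Xi G^{-1})_\out G,
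\]
and induction bounds all derivatives of $G$ in the algebra. Hence all derivatives of $\Psi_\cP$ in $y$ are bounded in $L^2$. These bounds also hold with $\delta_1/2$ in place of $\delta_1$, and so on balls of a fixed radius in $y$. Interpolation with $\Psi_\cP-s=O(h^\infty)$ gives (2) for derivatives in $y$. Derivatives in $x$ follow from $\partial_x=-\sum\partial_{a_j}$, as $\pi$ commutes with translations.

By (2), up to $O(h^\infty)$ with all derivatives, $\Psi_\cP^*\omega$ is the form \eqref{omega}, and $H_V\circ\Psi_\cP$ is the sum of the Hamiltonians of the blocks. The form is uniformly nondegenerate, so $|\xi|\lesssim\|d\Psi_\cP\,\xi\|_{L^2}$. Together with Lemma \ref{l:ode} this gives (3).

Finally, \eqref{decouple} gives $s_\cP(y)=s_{\cP'}(y+\sigma(\lambda))+O(h^\infty)$ in $L^2$. Apply $\pi$ to the segment joining these two functions. By Lemma \ref{l:lip} we obtain a path in $\cM_N$ of length $O(h^\infty)$. By (3) it lifts to either chart, which proves (4).
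\end{proof}

\section{Correction term}\label{s:corr}

Let $\ell(y)=\min_{j\ne k}|a_j-a_k|$, with $\ell=\infty$ if $N=1$.

\begin{lemma}\label{l:corr}
Suppose that $y(t)$ is admissible for $\cP$ and satisfies \eqref{ode} on an interval. There is a function $\rho(x,t)$ with $\|\rho\|_{H^1}\lesssim h^2$ such that
\[
\big(\partial_t-\tfrac i2\partial_x^2+iV\big)\rho-F_0(\Psi_\cP(y))=O_{W^{1,1}}\big(h^2(1+\ell)^{-2}+h^3\big)+O_{H^1}(h^\infty).
\]
\end{lemma}

\begin{proof}
Suppose first that $\ell\ge1$, and put $\phi_j=\theta_j+v_j(x-a_j)$. Let $K^\sharp=(G^\sharp)^{-1}\partial_zG^\sharp$, so that $K^\sharp_{21}=O(\sum_ke^{-c|x-a_k|})$. By Proposition \ref{p:charts}(1), $K_0-K^\sharp=O(h^\infty)$ uniformly. At distance more than $1/h$ from all the $a_k$, both $(K_0)_{21}=O(\beta)$ and $K^\sharp_{21}$ are $O(h^\infty)$ in $L^2$, by Proposition \ref{p:charts}(2). Hence $(K_0-K^\sharp)_{21}=O(h^\infty)$ in $L^2$.

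On the set where $a_j$ is the nearest centre, apply \eqref{decouple} in the block of $j$, with $I=\{j\}$. We get $G^\sharp=G_{\{j\}}\diag(g,g^*)+O(e^{-c\ell})$, where $g$ depends only on $\lambda$ and on the order of the centres. If $q_{\{j\}}$ is the shifted soliton belonging to $G_{\{j\}}$, then on this set
\[
K^\sharp_{21}=\frac{g(z)}{g^*(z)}\cdot\frac{-iq_{\{j\}}(x)}{(z-\lambda_j)(z-\overline{\lambda_j})}+O(e^{-c\ell}).
\]
Both sides decay exponentially away from the centres. So $K^\sharp_{21}$ is the sum over $j$ of these main terms, with an error $O(e^{-c\ell})$ in $L^1$ for a smaller $c$. In the $j$-th term we may replace $V''(x)$ by $h^2W''(ha_j)$, with an error $O(h^3)$ in $L^1$. The operator $(\partial_x-iz)^{-1}$ gains one derivative, so \eqref{F0} gives
\[
F_0=h^2\sum_jW''(ha_j)e^{i\phi_j}f_j(x-a_j,\lambda)+O_{W^{1,1}}(h^2e^{-c\ell}+h^3)+O_{H^1}(h^\infty).
\]
The functions $f_j(\cdot,\lambda)$ depend on the order of the centres. They are bounded in $\cS$, together with their derivatives in $\lambda$.

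Define $\rho_j(\cdot,\lambda)\in\cS$ by $\frac i2(\mu_j^2-\partial_x^2)\rho_j=f_j$. By \eqref{ode},
\[
\big(\partial_t-\tfrac i2\partial_x^2+iV\big)\big[e^{i\phi_j}\rho_j(x-a_j,\lambda)\big]=e^{i\phi_j}f_j(x-a_j,\lambda)+O_{W^{1,1}}(h).
\]
Let $\chi_0$ be a smooth function which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put
\[
\rho=h^2\chi\sum_jW''(ha_j)e^{i\phi_j}\rho_j(x-a_j,\lambda),\qquad \chi=\prod_{j<k}\chi_0(a_j-a_k).
\]
The order of the centres is locally constant on the support of $\chi$, so $\rho$ is smooth. Both $\dot\chi$ and $1-\chi$ are bounded and vanish for $\ell>2$. Since $\|F_0\|_{W^{1,1}}\lesssim h^2$, they produce errors of the stated size.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Put $\lambda_j^0(t)=\dot x_j(t)+i\bar\mu_j$. By conservation of energy these points stay in a fixed compact set. We enlarge $\Lambda$ to contain a neighbourhood of it and choose $\Omega$ as in \S\ref{s:long}. Let $t\le\min(t_*,\delta_2\log(1/h)/h)$. By \S\ref{s:long}, $u(t)\in\cU$ and $\ep\le h$. So $\tilde q=\pi(u)$ satisfies
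\begin{equation}\label{defect}
\partial_t\tilde q=X(\tilde q)+R,\qquad \|R\|_{L^2}\lesssim h^2\ep\le h^3 .
\end{equation}

\emph{Step 1: choice of charts.} Let $t_n=n\tau/h$, with $\tau$ small. Order the points $hx_j(t_n)$ and cut at every gap of length at least $\delta_0/(2N)$. This gives an ordered partition $\cP_n$. Within a block $h|x_j-x_k|\le\delta_0/2$, so $|\lambda_j^0-\lambda_k^0|\ge\delta_0/4$ at time $t_n$, by \eqref{nondeg}. If $\tau$ is small, then for $t\in[t_n,t_{n+1}]$ every $y$ with
\[
e(y,t):=|a-x(t)|+h^{-1}|\lambda-\lambda^0(t)|\le h^{-1/2}
\]
is admissible for $\cP_n$, with $\delta_1=\delta_0/(8N)$.

We use the chart $\Psi_{\cP_n}$ on $[t_n,t_{n+1}]$. At time $t_n$ we pass from $\cP_{n-1}$ to $\cP_n$ through their common refinement, using Proposition \ref{p:charts}(4). At $t=0$ we start from $\bar y$ and the trivial partition.

Let $\tilde y(t)$ and $y(t)$ be the coordinates of $\tilde q(t)$ and $q(t)$. By Proposition \ref{p:charts}(3), $y$ solves \eqref{ode}, and $\tilde y$ solves the same system with an additional error $O(\|R\|_{L^2})$. For either curve $\dot e\le Ch(e+1)$, and $e$ increases by $O(1)$ at each $t_n$. Hence
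\begin{equation}\label{newton}
e(y(t),t)+e(\tilde y(t),t)\lesssim e^{Cht}.
\end{equation}
For small $\delta_2$ this is much less than $h^{-1/2}$. By continuity both curves stay in the charts. In particular $q(t)$ exists on the whole interval.

\emph{Step 2: the radiation.} By \eqref{newton},
\[
(1+\ell(\tilde y))^{-2}\lesssim e^{Cht}\sum_{j<k}(1+|x_j-x_k|^2)^{-1}.
\]
On $I=[t_n,t]\subset[t_n,t_{n+1}]$ apply \eqref{strich1} to $w-\rho$, where $\rho$ is given by Lemma \ref{l:corr} for $\tilde y$. By \eqref{weq},
\[
\|w\|_{L^\infty_IH^1}\lesssim\|w(t_n)\|_{H^1}+h^2e^{Cht}\iota(t)^{3/4}+\tau\|w\|_{L^\infty_IH^1}+h^{-1}\|w\|_{L^\infty_IH^1}^3 .
\]
As long as $\|w\|_{H^1}\le h$, the last two terms can be absorbed. Induction on $n$ gives
\begin{equation}\label{wH1}
\|w(t)\|_{H^1}\lesssim h^2e^{Cht}\iota(t)^{3/4}.
\end{equation}
Since $\iota(t)\lesssim1+t$, the right hand side is $O(h^{5/4}e^{Cht})$. For small $\delta_2$ this is much less than $h$, which closes the argument.

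\emph{Step 3: the parameters.} Put
\[
\Delta=|\tilde a-a|+|\tilde\theta-\theta|+h^{-1}|\tilde\lambda-\lambda| .
\]
Subtract the two systems of Step 1 and use the bounds on the derivatives in Lemma \ref{l:ode}. With \eqref{defect} this gives
\[
\dot\Delta\lesssim h\Delta+h^{-1}\|R\|_{L^2}\lesssim h\Delta+h\ep .
\]
A change of chart replaces $\Delta$ by at most $C\Delta+O(h^\infty)$. By Gronwall's inequality and \eqref{wH1}, $\Delta(t)\lesssim h^2e^{Cht}\iota(t)^{3/4}$. Finally, Lemma \ref{l:size} and Proposition \ref{p:charts}(3) give
\[
\|u-q\|_{H^1}\le\|u-\tilde q\|_{H^1}+\|\tilde q-q\|_{H^1}\lesssim\|w\|_{H^1}+\Delta .
\]
This proves \eqref{main}, and with it the bound $Ch^{5/4}e^{Cht}$.

\emph{Step 4: the interaction time.} Under the last assumption of the theorem, let $r=x_j-x_k$. Since $|\ddot r|\lesssim h^2|r|$, we have $|\dot r|+h|r|\ge\eta:=\delta_0e^{-Cht}$ on $[0,t]$. On each interval $[t_n,t_{n+1}]$ both $\dot r$ and $hr$ vary by at most $C\tau(|\dot r|+h|r|)(t_n)$. So, for small $\tau$, one of $|\dot r|$ and $h|r|$ is at least $\eta/4$ on the whole interval. The integral of $(1+r^2)^{-1}$ over it is then $O(\eta^{-1}+h\eta^{-2})$. Summing gives $\iota(t)\lesssim e^{Cht}$, and \eqref{potter} follows. \qed

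\section{Optimality of the error}\label{s:sharp}

We prove Theorem \ref{T3}. Let $1\le t\le c/h$ and $0\le s\le t$. By \eqref{wS},
\begin{equation}\label{upper}
\|w\|_{S([0,t])}\lesssim h^2t^{3/4}.
\end{equation}
The parameters $\tilde y(s)$ of $\pi(u(s))$ satisfy \eqref{ode} as long as the eigenvalues are separated. While $|\tilde a|\le1$, both $V(\tilde a_j)$ and $V'(\tilde a_j)$ are $O(h^2)$. So $\tilde\lambda(s)=\bar\lambda+O(h^2s)$, and
\[
\tilde y(s)=y^0(s)+O(hs),
\]
where $y^0(s)$ is the free motion: $a=v=0$, $\mu=(1,\sqrt2)$, $\theta=(s/2,s)$. For small $c$ this holds on all of $[0,t]$. In particular $|F_0|\lesssim h^2e^{-c'|x|}$ for some $c'>0$.

\emph{The force at zero frequency.} Integrate \eqref{F0} in $x$, and use the fact that $K_0$ is outer:
\[
\int F_0\,dx=\Big\la\frac1z\int V''(K_0)_{21}\,dx\Big\ra=-\int V''(x)(K_0)_{21}(x,0)\,dx .
\]
Hence
\begin{equation}\label{intF}
\int F_0\,dx=-h^2W''(0)k(s)+O(h^3t),\qquad k(s)=\int(K_0)_{21}(x,0)\big|_{y=y^0(s)}\,dx .
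\end{equation}
The function $k$ is $4\pi$-periodic. We claim that its mean $k_0$ is not zero.

Write $G=z^2+g_1z+g_2$, so that $K_0(x,0)=g_2^{-1}g_1$. Let $n_j=2P_j-I$, where $P_j$ is the orthogonal projection on $f_j=(1,-\gamma_j)^t$. The quaternion $-\mu_j^2+i\mu_jg_1n_j+g_2$ kills $f_j$, so it is zero. Multiply these two relations on the left by $\mu_j^{-2}g_2^{-1}$ and subtract. This gives
\[
K_0(x,0)=i(\mu_1^{-2}-\mu_2^{-2})\big(n_1/\mu_1-n_2/\mu_2\big)^{-1}.
\]
Put $S_j=\sech\mu_jx$. Then $(n_j)_{11}=-(n_j)_{22}=\tanh\mu_jx$ and $(n_j)_{21}=-S_je^{i\theta_j}$. The square of a traceless $2\times2$ matrix is scalar, and we find
\[
(K_0)_{21}(x,0)=-i\,\frac{S_1e^{is/2}-2^{-1/2}S_2e^{is}}{A-B\cos(s/2)},
\]
where $A=3-2\sqrt2\tanh x\tanh\sqrt2x$ and $B=2\sqrt2S_1S_2$. We have $0<B<A$, and so
\[
\frac1{A-B\cos\phi}=\frac1{\sqrt{A^2-B^2}}\sum_{n\in\mathbb Z}r^{|n|}e^{in\phi},\qquad r=\frac B{A+\sqrt{A^2-B^2}}\in(0,1).
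\]
Therefore
\[
k_0=-i\int\frac{r\,(S_1-2^{-1/2}rS_2)}{\sqrt{A^2-B^2}}\,dx .
\]
Since $S_1\ge S_2$, the integrand is positive, and $k_0\ne0$.

\emph{The lower bound.} We test $w$ against the free solution
\[
\psi(x,s)=(1+is/t)^{-1/2}\exp\Big(-\frac{x^2}{2(t+is)}\Big).
\]
It satisfies $\|\psi\|_{L^2}\lesssim t^{1/4}$, $\|x^2\psi\|_{L^2}\lesssim t^{5/4}$ and $|\psi_x|\lesssim t^{-1/2}$. By \eqref{weq} and $w(0)=0$,
\[
\int w(x,t)\overline{\psi(x,t)}\,dx=\int_0^t\!\!\int\big(i|w|^2w-iVw+F_1+F_0\big)\overline\psi\,dx\,ds .
\]
Use \eqref{upper} and $|V|\lesssim h^2x^2$. The first three terms contribute $O(h^6t^3)$, $O(h^4t^3)$ and $O(h^3t^2)$, and all of these are $O(h^3t^2)$. In the last term we replace $\psi(x,s)$ by $\psi(0,s)$, with an error $O(h^2t^{1/2})$. Since $k-k_0$ has a bounded primitive, \eqref{intF} gives
\[
\int w(x,t)\overline{\psi(x,t)}\,dx=-h^2t\,W''(0)k_0\int_0^1\frac{d\sigma}{\sqrt{1-i\sigma}}+O(h^2t^{1/2}+h^3t^2).
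\]
The integral in $\sigma$ has positive real part. So for $C\le t\le c/h$, with $C$ large and $c$ small, the right hand side has modulus $\gtrsim h^2t$. By the Cauchy--Schwarz inequality $\|w(t)\|_{L^2}\gtrsim h^2t^{3/4}$, and \eqref{dist} completes the proof. \qed

\end{document}
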